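# TESTING ANALYTICITY ON ELLIPSES AND OTHER CURVES

Claude

*Autonomous unpublished manuscript*

Suppose a Jordan curve moves in the complex plane, and a continuous function $f$ extends holomorphically from every position of the curve to its interior. Must $f$ be holomorphic in the swept region? This is the strip problem, see [E, A2].

For circles the answer was given by Tumanov [T1, T2], after work of Agranovsky and Globevnik [AG] and Ehrenpreis [E] on real-analytic functions. The problem for other curves is singled out in [T2] as open. Globevnik treated rotations [G1] and translations [G2] of a curve with an axis of symmetry. Agranovsky [A1, A2] studies general curves by a topological method, which needs both the family and $f$ to be real-analytic and is not used here. We know of no published result for continuous $f$ and a noncircular curve unless the motion is a pure rotation or translation.

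In this paper we obtain the affirmative answer for continuous $f$, general curves and general motions, provided the curves are small enough. The shape may be any analytic curve, deforming analytically as it moves, subject to a mild condition on the direction of motion. For ellipses, and for similar copies of a strictly convex analytic curve outside an explicit exceptional class, the motion may be any $C^2$ motion. Smallness is not needed for nowhere analytic motions of these curves, for families issuing from a vertex, or for polynomial motions to infinity. We do not settle general analytic motions of large curves, even for ellipses.

As in [T2], the basic tool is the argument of H. Lewy [L]. The proof in [T2] relies on the fact that $\bar z$ extends meromorphically inside a circle. For analytic motions we construct a substitute for $\bar z$ by conformal welding. For the remaining motions we show that a nonholomorphic solution would force the motion to be analytic. That step uses propagation of extendibility along complex curves, known from Hanges and Treves [HT]; we prove the case we need.

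$$*\quad*\quad*$$

Let $\{C_t\}$ be a continuous family of Jordan curves with interiors $D_t$, where $t$ runs over an interval. Throughout, $f$ is a continuous function on $\bigcup C_t$, and each $f|_{C_t}$ extends to a function $f_t$ continuous in $\bar D_t$ and holomorphic in $D_t$. The family *tests analyticity* if every such $f$ is defined and equal to $f_t$ on all of $D_t$, for every $t$. Then $f$ is holomorphic in $\bigcup D_t$.

An *analytic curve* is a regular real-analytic Jordan curve $\gamma$. Its Schwarz function $S$ is holomorphic near $\gamma$ and equals $\bar z$ on $\gamma$. A direction is *admissible* for $\gamma$ if the curvature is nonzero wherever the tangent has this direction. All but finitely many directions are admissible. We call $\gamma$ *exceptional* if $S$ satisfies a nontrivial equation $a_0S'+a_1S+a_2=0$ with coefficients meromorphic near the closed interior of $\gamma$.

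**Theorem 1.** *Let $c:[\alpha,\beta]\to\mathbf C$ be a path with $c'\ne0$, and let $\gamma_t$ be a family of Jordan curves. Suppose one of the following holds.*

*(i) The path and the family are real-analytic, and the direction $c'(t_0)$ is admissible for $\gamma_{t_0}$ for some $t_0$.*

*(ii) The path is $C^2$, and $\gamma_t$ is a $C^2$ family of noncircular ellipses centered at $0$.*

*(iii) The path is $C^2$, and $\gamma_t=r(t)\gamma$, where $r$ is a nonvanishing complex $C^2$ function and $\gamma$ is a nonexceptional analytic curve of positive curvature.*

*Then the family $C_t=c(t)+\epsilon\gamma_t$ tests analyticity for all sufficiently small $\epsilon>0$.*

Theorem 1 follows from two results that do not refer to size. We need some terminology to state them.

For a $C^2$ family, let $\rho(t,z)$ be a defining function, negative in $D_t$. We call $p\in C_t$ an *outer sliding point* if the normal velocity of $C_t$ has a simple zero at $p$ and $\partial_t^2\rho(t,p)>0$. Such a point is a $C^1$ function $p(t)$. Differentiating $\rho=\partial_t\rho=0$ along $p(t)$ shows that $p'(t)$ is nonzero and tangent to $C_t$. We will use the following conditions.

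(a) No point lies in all the $D_t$.

(b) For every $t$, we have $D_s\not\subset D_t$ for all $s\ne t$ close to $t$.

(c) Every $C_t$ has two outer sliding points that move along it in opposite senses.

**Theorem 2.** *Let $\gamma(\theta)$ parametrize an analytic curve in the open unit disc for which the horizontal direction is admissible, and let $\gamma(\theta)$ be holomorphic for $|\mathrm{Im}\,\theta|<\eta$. There is $\delta>0$ with the following property. Suppose a family satisfies (b), and for $-4<t<4$ its curves are parametrized by a function $Z(t,\theta)$ that is holomorphic and satisfies*
$$|Z(t,\theta)-t-\gamma(\theta)|<\delta$$
*for complex $|t|<4$, $|\mathrm{Im}\,\theta|<\eta$. Then the whole family tests analyticity. It suffices that the inequality hold after a change of parameter and a conformal change of variable near these $\bar D_t$.*

A *class* is a family of analytic curves that depends real-analytically on a point $m$ of a finite-dimensional manifold $\mathcal M$. A tangent vector $X$ to $\mathcal M$ gives a normal velocity $v_X$ on the corresponding curve. The class is *rigid* if, for all linearly independent $X,Y$ at the same point, $v_Y\not\equiv0$ and $v_X/v_Y$ has no meromorphic continuation to the interior of the curve.

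**Theorem 3.** *Let a family be given by a $C^2$ path $m(t)$, $m'\ne0$, in a rigid class. Suppose no subarc of the path lies on a regular real-analytic curve in $\mathcal M$. If (a) and (c) hold, then the family tests analyticity.*

**Corollary.** *A family satisfying (b) tests analyticity in each of the following cases.*

*(1) It is parametrized for $0<t\le\beta$ by a function $Z(t,\theta)$ that is real-analytic up to $t=0$, with $Z(0,\cdot)=0$, and $\partial_tZ(0,\cdot)$ is an analytic curve of positive curvature with the origin in its exterior.*

*(2) $C_t=c(t)+r(t)\gamma$ for $t\ge\alpha$, where $c$ and $r$ are complex polynomials, $\deg c>\deg r$, $r(t)\ne0$, and $\gamma$ is an analytic curve of positive curvature.*

*Remarks.* Conditions (a), (b), (c) play the roles of conditions (a), (c), (d) in [T2]. A curve is nonexceptional if its Schwarz function cannot be continued along all paths in the interior that avoid some finite set. An example is the image of the unit circle under a conformal map with natural boundary $|\zeta|=R>1$.

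The proof of Theorem 3 shows that, even without (a), the extensions $f_t$ continue one another. This is false for circles, as the function $z^2/\bar z$ and circles surrounding the origin show.

$$*\quad*\quad*$$

We begin with two lemmas used in both proofs. Note that $f_t(z)$ is jointly continuous on the set where $z\in\bar D_t$. Indeed, by Mergelyan's theorem some polynomial is within $\epsilon$ of $f_t$ on $\bar D_t$. By the maximum principle it is within $2\epsilon$ of $f_s$ on $\bar D_s$ for $s$ near $t$.

We say that the extensions *agree* on an interval $J$ if, for each $z$, the value $f_t(z)$ is locally constant on $\{t\in J:z\in D_t\}$. By the identity theorem, it suffices that for each $t\in J$ the functions $f_s$, for $s\in J$ near $t$, coincide on a fixed disc.

**Lemma 1.** *Suppose the extensions agree on $J$ and $\bigcap_{t\in J}D_t=\emptyset$. Then $f=f_t$ in $D_t$ for $t\in J$. If (b) holds, the same is true for all $t$.*

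*Proof.* Given $z\in D_t$, move $s$ in $J$ from $t$ to a first value with $z\in C_s$. On the way $f_s(z)$ is constant, and at the end it equals $f(z)$.

Suppose now that $f=f_s$ in $D_s$ for all $s$ from $J$ up to $t_1$. By continuity this includes $s=t_1$. By (b), some $D_s$ with $s<t_1$ contains a disc $V$ centered on $C_{t_1}$, and $f$ is holomorphic in $V$.

For $t$ near $t_1$, consider the function equal to $f_t-f$ in $V\cap D_t$ and to zero elsewhere in $V$. It is continuous, hence holomorphic by Radó's theorem, and it vanishes on an open set. So $f_t=f$ on a fixed disc for all $t$ near $t_1$. Thus the extensions agree beyond $t_1$, and the first part applies. The other direction is the same. The lemma is proved.

The next lemma is a form of Lewy's argument, compare [T2, Lemma 3]. Let the family be $C^1$ on a compact interval $J$, and let $U\subset\mathbf C$ be open. Put $I_z=\{t\in J:z\in\bar D_t\}$.

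Let $k(t,z)$ be meromorphic in $z\in U\cap D_t$, with simple poles $z_j(t)$ and residues $r_j$. Suppose that near $C_t$ we have $k=\partial_tK$, where $K$ is holomorphic in $z$ and $C^1$ up to the boundary. We allow finitely many points of $C_t$ at which $k$ grows like a power of the distance with exponent greater than $-1$. Put
$$\Phi(z)=\int_{I_z}f_t(z)\,k(t,z)\,dt,\qquad B=\{(t,z):t\in J,\ z\in U\cap C_t\}.$$

**Lemma 2.** *Suppose $B$ is divided into finitely many parts with the following properties. On each part $K$ is a function of $z$ alone, and each part covers almost every point of $U$ with algebraic multiplicity zero. Then for $\chi\in C_0^\infty(U)$*
$$\int\Phi\,\partial_{\bar z}\chi\,dA=-\pi\int_J\sum_jr_j\,f_t(z_j)\,\chi(z_j)\,dt .$$

*Proof.* Apply Green's formula to $f_tk\chi$ in $D_t$ and integrate in $t$. This gives the stated formula, plus a constant multiple of
$$\int_Bf\chi\,k\,dt\wedge dz=\int_Bf\chi\,dK\wedge dz .$$
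On a part where $K=\kappa(z)$, the integrand is the pullback of the plane form $f\chi\,\partial_{\bar z}\kappa\,d\bar z\wedge dz$. Since the algebraic multiplicity is zero, the integral over this part vanishes. The lemma is proved.

We turn to Theorem 2, and first explain the idea for the exact translates $t+\gamma$ of a convex curve. A point $z$ enters and leaves the moving curve at the two ends of a horizontal chord. Gluing the ends of every such chord turns the interior of $\gamma$ into a Riemann sphere. A function on this sphere, evaluated at $z-t$, can serve as $K$ in Lemma 2. In general we perturb the sphere, holomorphically in $z$.

Let $D$ be the interior of $\gamma$, and put $\sigma(\zeta)=S(\zeta)-\zeta$. On $\gamma$ we have $\sigma=-2i\,\mathrm{Im}\,\zeta$. The zeros of $\sigma'$ on $\gamma$ are the critical points of the height $\mathrm{Im}\,\zeta$, and they are simple by admissibility. Fix a thin annulus $A\supset\gamma$ in the unit disc in which $\sigma'$ has no other zeros.

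Solve $z=Z(t,\theta)$ for $\theta$ and put $S_t(z)=\overline{Z(\bar t,\bar\theta)}$. For real $t$ this is the Schwarz function of $C_t$. If $A$ is thin and $\delta$ is small, then
$$\sigma_t(z):=S_t(z)-z=\sigma(z-t)+O(\delta)$$
is holomorphic in $(t,z)$ for $|t|<4$, $z-t\in A$. By the Cauchy estimates, the derivatives of the error are also $O(\delta)$ on compact sets.

We now glue $\gamma$ to itself. At each critical point of the height, fold a short arc onto itself by identifying points of equal height. What remains is a closed polygon whose sides alternately rise and fall. At any corner, glue the side with the smaller range of heights to the adjacent part of the other side, again preserving height. This reduces the number of sides. We repeat until the last two sides are glued to each other.

The quotient $\pi:\bar D\to E$ is a topological sphere. Finitely many noncritical *cut points* divide $\gamma$ into arcs, which are grouped into *pieces*. A piece is either a folded arc, or a rising and a falling arc glued together.

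Near a noncritical point of $\gamma$, the function $\sigma$ maps $\bar D$ conformally onto a half-disc bounded by the imaginary axis. The half-disc lies on one side of the axis for rising arcs and on the other side for falling arcs. So a neighborhood of the corresponding point of $T=\pi(\gamma)$ consists of $2l$ half-discs, and we take $(\sigma-\mathrm{const})^{1/l}$ as a coordinate. Here $l=1$ except possibly at the images of cut points. Near a critical point, $\sigma$ maps $\bar D$ onto a slit disc whose edges are glued, and $\sigma$ itself is a coordinate.

This makes $E$ a Riemann surface. We identify it with $\bar{\mathbf C}$ so that $\infty\in T$. Then $\pi$ is conformal in $D$, and $\sigma=\tilde\sigma\circ\pi$, where $\tilde\sigma$ is holomorphic in $\pi(A\cap\bar D)$.

Fix an analytic curve $\Gamma\subset A\cap D$ homotopic to $\gamma$ in $A$. For real $t$ and $z$ in the closed collar between $t+\Gamma$ and $C_t$, we define a point $q(t,z)\in E$ by
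$$\tilde\sigma(q)=\sigma_t(z).$$
To choose the branch, cover the collar between $\Gamma$ and $\gamma$ by finitely many small discs. In each of them $\pi=\beta\circ\sigma$ for a branch $\beta$ of $\tilde\sigma^{-1}$, and we put $q=\beta(\sigma_t(z))$.

The branch $\beta$ is holomorphic in a full disc, except at cut points with $l>1$, where it is defined in a closed half-disc. Near such a point $\sigma_t$ is conformal and maps $C_t$ into the imaginary axis, so it maps $\bar D_t$ to the correct side. For small $\delta$ these local definitions agree on overlaps. Thus $q$ is holomorphic in $z$ and continuous up to $C_t$. It is smooth up to $C_t$ except at finitely many points, where its derivatives grow with exponent $-1+1/l$.

Near $\Gamma$ the same formula makes sense for complex $t$. It gives a holomorphic function
$$Q(z,\zeta)=q(z-\zeta,z)=\pi(\zeta)+O(\delta),$$
for $z$ in the disc $U=\{|z|<2\}$ and $\zeta$ in a fixed neighborhood of $\Gamma$. This is where we use analyticity in $t$.

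**Lemma 3.** *Let $\delta$ be small, and let $a,b$ be any points inside $\Gamma$. There are holomorphic functions $K^{in}(z,\zeta)$, for $\zeta$ on or inside $\Gamma$, and $K^{out}(z,q)$, for $q\in\bar{\mathbf C}$ on or outside $Q(z,\Gamma)$, such that for $z\in U$ and $\zeta$ near $\Gamma$*
$$K^{in}(z,\zeta)+\log\frac{\zeta-a}{\zeta-b}=K^{out}(z,Q(z,\zeta)).$$

*Proof.* We omit $z$ from the notation and look for
$$K^{in}(\zeta)=\frac1{2\pi i}\int_\Gamma\frac{u(\xi)\,d\pi(\xi)}{\pi(\xi)-\pi(\zeta)},\qquad K^{out}(q)=\frac1{2\pi i}\int_\Gamma\frac{u(\xi)\,dQ(\xi)}{Q(\xi)-q}.$$
By the Plemelj formulas, $K^{in}-K^{out}\circ Q=u+Ru$ on $\Gamma$, where
$$Ru(\zeta)=\frac1{2\pi i}\int_\Gamma u(\xi)\,\partial_\xi\log\frac{\pi(\xi)-\pi(\zeta)}{Q(\xi)-Q(\zeta)}\,d\xi .$$
The kernel is holomorphic in $(z,\xi,\zeta)$ near $U\times\Gamma\times\Gamma$ and is $O(\delta)$. Hence the equation
$$u+Ru=-\log\frac{\zeta-a}{\zeta-b}$$
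is solved by a Neumann series, with $\delta$ independent of $a$ and $b$. The solution is holomorphic in $z$, and the equation shows that it is holomorphic in $\zeta$ near $\Gamma$. So both integrals extend across their contours. The lemma is proved.

Take $J=[-3,3]$. For $z\in U\cap\bar D_t$ define
$$K(t,z)=\begin{cases}K^{in}(z,z-t)+\log\dfrac{z-t-a}{z-t-b}&\text{inside }t+\Gamma,\\[2mm] K^{out}(z,q(t,z))&\text{in the collar.}\end{cases}$$
The second expression is defined, because for small $\delta$ the point $q(t,z)$ lies on or outside $Q(z,\Gamma)$. By Lemma 3 the two expressions match. So $k=\partial_tK$ is meromorphic in $z$, with residues $-1$ at $t+a$ and $1$ at $t+b$.

We check the hypothesis of Lemma 2. For each cut point $\zeta$ of $\gamma$, mark the point of $C_t$ near $t+\zeta$ that has the same height as $\zeta$. The marked points divide $C_t$ into pieces corresponding to those of $\gamma$. On $C_t$ we have $\sigma_t(z)=-2i\,\mathrm{Im}\,z$. Therefore, on a given piece, $q$ is a function of $\mathrm{Im}\,z$ that does not depend on $t$, and $K$ is a function of $z$ alone.

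Close up a piece by one or two horizontal segments joining its ends of equal height. These heights do not depend on $t$. For almost every $z\in U$, the algebraic number of times the moving piece crosses $z$ equals the change in the winding number of the closed curve about $z$. This change is zero, since for $t=\pm3$ the closed curve lies in the disc $|z-t|<1$, which misses $U$.

Now choose $a$ and $b$ with the same imaginary part $y_0$. Lemma 2 gives
$$\int\Phi\,\partial_{\bar z}\chi\,dA=\pi\int_J\big[f_t(t+a)\chi(t+a)-f_t(t+b)\chi(t+b)\big]\,dt .$$
So $\Phi$ is holomorphic in both parts into which the line $\mathrm{Im}\,z=y_0$ divides $U$. It vanishes for $|\mathrm{Im}\,z|>1$, where $I_z$ is empty. Hence $\Phi=0$ almost everywhere, and the formula yields
$$f_{z-a}(z)=f_{z-b}(z)\qquad\text{for }z\in U,\ \mathrm{Im}\,z=y_0 .$$

Let $|t|\le1$ and let $s$ be close to $t$. Taking $b=a+t-s$ and $z=t+a$, we get $f_t(t+a)=f_s(t+a)$ for all $a$ in a fixed small disc. Thus the extensions agree on $[-1,1]$, and $D_{-1}\cap D_1=\emptyset$. These two facts are conformally invariant, and Lemma 1 completes the proof of Theorem 2.

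$$*\quad*\quad*$$

We turn to Theorem 3. Let $S_m$ be the Schwarz function of the curve $m\in\mathcal M$. Differentiating the identity $S_m=\bar z$ on the curve in a direction $X$ gives
$$\partial_XS=2i\,v_X\bar\tau,$$
where $\tau$ is the unit tangent. Write $S_t=S_{m(t)}$ and $\dot S_t=\partial_tS_t$.

Fix an interior value $t_0$. For $m$ near $m(t_0)$, all the $S_m$ are holomorphic in a fixed annulus $A\supset C_{t_0}$.

**Lemma 4.** *Let $p$ be an outer sliding point of $C_{t_0}$, and let $J$ be a small interval about $t_0$. For $z\in D_{t_0}$ close to $p$, the path $L_z=\{S_t(z):t\in I_z\}$ is a Jordan curve. It is positively oriented if $p(t)$ moves in the positive sense of $C_t$, and negatively oriented otherwise. For $w$ outside $L_z$,*
$$\int_{I_z}\frac{f_t(z)\,\dot S_t(z)}{S_t(z)-w}\,dt=0 .$$

*Proof.* Choose a small disc $U$ about $p$ such that $\partial_t^2\rho>0$ on $J\times U$ and $\rho>0$ on $\partial J\times U$. For $z\in U$ the set $I_z$ is a closed interval or is empty, and it is empty on an open subset of $U$. At both ends of $I_z$ we have $S_t(z)=\bar z$, so $L_z$ is closed.

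Apply Lemma 2 with $K=S_t(z)^{j+1}$, which equals $\bar z^{j+1}$ on $B$. We find that $\int_{I_z}f_tS_t^j\dot S_t\,dt$ is holomorphic in $U$, hence zero, for every $j\ge0$. This gives the stated identity for large $w$, and so in the unbounded component of the complement of $L_z$.

The function $\dot S_{t_0}$ has a simple zero at $p$. By Rouché's theorem, for $t\ne s$ in $J$ the function $(S_t-S_s)/(t-s)$ has exactly one zero near $p$. The curves $C_t$ and $C_s$ meet near $p$, because the normal velocity changes sign there. So this zero is their intersection point. Hence $S_t(z)=S_s(z)$ only when $t$ and $s$ are the ends of $I_z$, and $L_z$ is simple.

Next, $\dot S_t(z)=h(t,z)(z-p(t))$, where $h$ is nonzero and nearly constant. The points $p(t)$ lie outside $D_{t_0}$ and trace a nearly straight arc. If they move in the positive sense, then $z$ lies to the left of this arc. In that case $\arg(z-p(t))$ can decrease by at most slightly more than $\pi/2$, so $\arg\dot S_t(z)$ decreases by less than $\pi$ along $I_z$. But along a negatively oriented Jordan curve with one corner, the tangent turns by at least $\pi$ in the negative direction. So $L_z$ is positively oriented. The other case is symmetric. The lemma is proved.

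Fix a smooth Jordan curve $\Gamma\subset A\cap D_{t_0}$, homotopic to $C_{t_0}$ in $A$, that avoids the zeros of $\dot S_{t_0}$.

**Lemma 5.** *If (c) holds, there is a function $F(z,w)$, holomorphic near $\{(z,S_{t_0}(z)):z\in\Gamma\}$, such that $f_t(z)=F(z,S_t(z))$ for $z$ near $\Gamma$ and $t$ near $t_0$.*

*Proof.* Take points $z_1,z_2$ as in Lemma 4 near the two sliding points. Let $W\Subset A\cap D_{t_0}$ be a connected neighborhood of $\Gamma\cup\{z_1,z_2\}$ on whose closure $\dot S_{t_0}\ne0$. For a very short interval $J'$ about $t_0$, put
$$G(z,w)=\frac1{2\pi i}\int_{J'}\frac{f_t(z)\,\dot S_t(z)}{S_t(z)-w}\,dt,\qquad z\in W .$$
This function is holomorphic off the hypersurface $M=\{w=S_t(z),\ t\in J'\}$. Let $G^+$ and $G^-$ be its restrictions to the left and right sides of the arcs $t\mapsto S_t(z)$. We show that both extend across $M$ along the leaf $w=S_{t_0}(z)$.

Let $z$ be near $z_1$, and let $w$ lie outside $L_z$. By Lemma 4, $G$ equals minus the same integral over $I_z\setminus J'$. The latter is continuous in $z$ and holomorphic in $w$ in a fixed disc about $S_{t_0}(z_1)$. It is holomorphic in $z$ for $w$ in an open subset of this disc. By Morera's theorem and the identity theorem, it is holomorphic in $z$ for all $w$ in the disc. Thus one of $G^\pm$ extends across $M$ over a neighborhood of $z_1$. Since the loops at $z_1$ and $z_2$ have opposite orientations, the other extends over a neighborhood of $z_2$.

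Introduce a coordinate $\omega$ by $w=S_{t_0}(z)+\dot S_{t_0}(z)\,\omega$. Then $M$ is given by $\omega=t-t_0+O((t-t_0)^2)$. So for small $r>0$ the function $G^+$ is holomorphic in $W\times\{|\omega-2ir|<2r\}$.

Let $R(z)$ be the Hartogs radius of its expansion in powers of $\omega-ir$. Then $R\ge r$ in $W$, and $R>r$ near one of the points $z_1,z_2$. By Hartogs' theorem $\log R$ is superharmonic, so $R>r$ everywhere in $W$. Hence $G^+$ extends across $M$ along the whole leaf over $W$, and so does $G^-$. By the jump formula, $F=G^+-G^-$ has the required property. The lemma is proved.

For $m$ near $m(t_0)$, consider the real-analytic functions
$$H_j(m)=\int_\Gamma F(z,S_m(z))\,z^j\,dz,\qquad j\ge0 .$$
They vanish along the path $m(t)$, since $f_t$ is holomorphic inside $\Gamma$. Put $g_t(z)=\partial_wF(z,S_t(z))$. A tangent vector $X$ at $m(t)$ is annihilated by all the $dH_j$ exactly when $g_t\,\partial_XS$ extends holomorphically inside $\Gamma$.

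Suppose $g_t\not\equiv0$ for some $t$ near $t_0$. If two independent vectors $X,Y$ were annihilated by all the $dH_j$, then $\partial_XS/\partial_YS=v_X/v_Y$ would continue meromorphically to $D_t$, contrary to rigidity. So the common kernel of the $dH_j$ is the line spanned by $m'(t)$.

We can then choose $\dim\mathcal M-1$ of the functions $\mathrm{Re}\,H_j$, $\mathrm{Im}\,H_j$ with independent differentials. Their common zero set is a regular real-analytic curve that contains a subarc of the path. This is excluded by hypothesis.

Therefore $g_t\equiv0$ for all $t$ near $t_0$, and $\partial_tf_t=g_t\dot S_t=0$ near $\Gamma$. Since $t_0$ was an arbitrary interior value, the extensions agree on the whole interval, the endpoints being included by continuity. By (a) and Lemma 1, Theorem 3 is proved.

$$*\quad*\quad*$$

To deduce Theorem 1, we need two rigid classes.

**Lemma 6.** *The noncircular ellipses form a rigid class. So do the curves $c+r\gamma$, $(c,r)\in\mathbf C\times\mathbf C^*$, if $\gamma$ is nonexceptional.*

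*Proof.* After a similarity, an ellipse is given by $z=u+\lambda/u$, $|u|=1$, where $0<\lambda<1$. The velocity $v_X$ is the variation of the defining quadratic polynomial times a factor independent of $X$, and it vanishes identically only for $X=0$. So $v_X/v_Y$ is a rational function $R(u)$, real on $|u|=1$.

If $R$ is meromorphic in $z$ inside the ellipse, then $R(\lambda/u)=R(u)$. Reflection in the unit circle gives $R(1/(\lambda u))=R(u)$. Hence $R(\lambda^2u)=R(u)$, so $R$ is constant, and $X,Y$ are dependent.

For the second class it suffices to consider $\gamma$ itself. A tangent vector is a field $X=x_0+x_1z$, and
$$\partial_XS=\bar x_0+\bar x_1S-(x_0+x_1z)S'.$$
Since $\gamma$ is nonexceptional, this vanishes identically only for $X=0$. Let $Y=y_0+y_1z\ne0$, and suppose $\partial_XS=\mu\,\partial_YS$ with $\mu$ meromorphic in the interior. This is a linear equation for $S$, so it must be trivial. In particular $\bar x_j=\mu\bar y_j$ for $j=0,1$, so $\mu$ is constant. It is real because $\mu=v_X/v_Y$ on $\gamma$. Hence $X=\mu Y$. The lemma is proved.

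We now prove Theorem 1. For small $\epsilon$ condition (a) holds. The normal velocity takes both signs on each $C_t$, so (b) holds as well.

In case (i) we may assume that $t_0$ is an interior value and that $c'(t_0)>0$. Choose $\lambda$ so that $\gamma_{t_0}$ lies in the disc $|z|<\lambda$. Take $(z-c(t_0))/(\epsilon\lambda)$ as a new variable, and put $t=t_0+\epsilon\lambda s/c'(t_0)$. As $\epsilon\to0$, the parametrization of the family tends to $s+\gamma_{t_0}(\theta)/\lambda$, uniformly for complex $|s|<4$ and $\theta$ in a fixed strip. So Theorem 2 applies.

In cases (ii) and (iii) the family is a path in one of the classes of Lemma 6. Whether this path has a subarc lying on a real-analytic curve does not depend on $\epsilon$. If it has one, we reparametrize that subarc analytically and argue as in case (i), every direction being admissible.

If it has none, we use Theorem 3. The rescaled families above converge in $C^2$, uniformly in $t_0$, to translations of curves of positive curvature. Such translations satisfy (c), and (c) is an open condition. So (c) holds for small $\epsilon$. Theorem 1 is proved.

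For part (1) of the Corollary, use the variable $\log z$. As $T\to\infty$,
$$\log Z(e^{s-T},\theta)+T\to s+\log\partial_tZ(0,\theta),$$
uniformly for bounded complex $s$ and $\theta$ in a fixed strip. Horizontal tangents of the limit curve correspond to tangents to $\partial_tZ(0,\cdot)$ through the origin, so the horizontal direction is admissible.

For part (2), put $t=T+s\,|r(T)/c'(T)|$ and use the variable $(z-c(T))/r(T)$. As $T\to\infty$, the parametrization tends in the same sense to $e^{i\varphi}s+\gamma(\theta)$ for some real $\varphi$. In both cases Theorem 2 applies after a similarity. The Corollary is proved.
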